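# A short, computer-free proof that maximum-size binary matroids with no AG(3,2)-minor are graphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kung, Mayhew, Pivotto and Royle proved that a simple binary matroid of rank $r\ge5$ with no $AG(3,2)$-minor has at most $\binom{r+1}{2}$ elements, and that for $r\ge 6$ only $M(K_{r+1})$ attains the bound. Their proof rests on a computer enumeration. We give a short proof using only linear algebra over $\mathbb F_2$. It establishes a stronger statement: every such matroid other than $M(K_{r+1})$ has an element in at most $r-2$ triangles.

## 1. Introduction

We give a new proof of the main theorem of [4].

**Theorem 1** (Kung, Mayhew, Pivotto and Royle). *Let $M$ be a simple binary matroid of rank $r\ge5$ with no $AG(3,2)$-minor. Then $|M|\le\binom{r+1}{2}$. If $r\ge6$ and equality holds, then $M\cong M(K_{r+1})$.*

**Previous work.** For regular matroids the bound is due to Heller [3]. The proof of Theorem 1 in [4] is an induction whose base cases, the bound in rank 5 and uniqueness in rank 6, are checked by exhaustive computation. Its inductive step uses a reduction to 3-connected matroids, Bixby's lemma, and signed-graph representations of even-cycle matroids. I know of no other proof of the full statement. Nelson and Walsh [5] extend the result to larger affine and projective geometries, but only for sufficiently large rank and subject to the matroid minors hypothesis of Geelen, Gerards and Whittle.

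**What is new.** We prove the following local statement. A *triangle* is a three-element circuit.

**Theorem 2.** *Let $M$ be a simple binary matroid of rank $r\ge5$ with no $AG(3,2)$-minor. If every element lies in at least $r-1$ triangles, then $M\cong M(K_{r+1})$.*

Theorem 2 has no exceptions in rank 5, although three non-graphic matroids attain the bound of Theorem 1 there [4]. We can therefore start the induction from an immediate bound in rank 4, and never need to identify the sporadic examples. The proof of Theorem 2 is the same for all $r\ge5$. It uses no computation, connectivity theory or signed graphs, and it relies on no cited result.

**Ideas taken from elsewhere.** Counting the points lost in a contraction is standard and is used in [4]. Part (b) and the first assertion of part (c) of Lemma 3 below are elementary observations also made in [4, §4]. Our points with a type of size three are the "special elements" of [4, §5.2]. That section, which concerns a separate theorem on non-regular matroids not treated here, also excludes the configurations of our Step 1 and a version of the first configuration of Step 2. The exchange in Lemma 4 is one augmenting step of matroid intersection [2]. For other results that force minors by requiring every element to lie in many triangles, see [1].

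## 2. Preliminaries, and the deduction of Theorem 1

We regard a simple binary matroid of rank $r$ as a spanning set $E$ of nonzero vectors in $V=\mathbb F_2^r$, and call the members of $E$ *points*. A triangle is a set of three points with sum zero. The matroid $M(K_{r+1})$ consists of a basis and all sums of two distinct basis vectors. The matroid $AG(3,2)$ is the complement of a hyperplane in a 4-dimensional space.

To *contract* $Z\subseteq E$ is to pass to the set $E/Z$ of nonzero images of points in $V/\langle Z\rangle$. Thus our contractions are always simplified. Call $E$ *good* if it has no $AG(3,2)$-minor. Contractions of good sets are good. A *Fano plane* of $E$ is a 3-dimensional subspace all of whose nonzero vectors are points.

For $x\in E$, call a vector of $V/\langle x\rangle$ *doubled* if both its preimages are points, and let $A_x$ be the set of doubled vectors. Then $d(x)=|A_x|$ is the number of triangles through $x$, and

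$$|E|=|E/x|+d(x)+1. \tag{1}$$

If we contract a set that does not span $x$, then a doubled vector stays doubled unless it becomes zero.

**Lemma 3.** *Let $E$ be good.*

*(a) Every 4-dimensional subspace contains at most 11 points.*

*(b) No two Fano planes span a 4-dimensional subspace.*

*(c) For $x\in E$, the set $A_x$ contains no circuit of size at least 4. Consequently $d(x)\le\frac32\dim\langle A_x\rangle$, and $A_x$ is independent if $x$ is in no Fano plane.*

*Proof.* (a) Suppose a 4-dimensional subspace $U$ contains at least 12 points. At most three nonzero vectors of $U$ are not points, and they lie in a hyperplane $H$ of $U$. Then $U\setminus H\subseteq E$ is a copy of $AG(3,2)$.

(b) Suppose Fano planes $F,F'$ span a 4-dimensional subspace $U$. Then $F\cap F'$ has dimension 2, and $U$ is the union of the three hyperplanes $F,F',H$ of $U$ that contain it. Again $U\setminus H\subseteq E$.

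(c) Suppose the images of points $a_1,\dots,a_k$ form a circuit in $A_x$, where $k\ge4$. By contracting $a_5,\dots,a_k$ we may assume $k=4$. Then $x,a_1,a_2,a_3$ are independent and $a_4\equiv a_1+a_2+a_3$ modulo $x$. So the eight points $a_i,\ a_i+x$ are the vectors
$$\lambda x+\lambda_1a_1+\lambda_2a_2+\lambda_3a_3\qquad\text{with }\lambda_1+\lambda_2+\lambda_3=1,$$
and they form $AG(3,2)$. This proves the first assertion.

Now take a basis $B\subseteq A_x$ of $\langle A_x\rangle$. By the first assertion, each element of $A_x\setminus B$ is the sum of a pair from $B$. These pairs are disjoint, since $\{a,\,a+b,\,b+c,\,c\}$ would be a circuit. Hence $|A_x|\le\frac32|B|$. Finally, if $a,b,a+b\in A_x$, then the preimage of $\langle a,b\rangle$ is a Fano plane containing $x$. ∎

**Proof of Theorem 1 from Theorem 2.** Let $E$ be good, of rank $r\ge5$, and not isomorphic to $M(K_{r+1})$. Theorem 2 gives a point $x$ with $d(x)\le r-2$. By (1),
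$$|E|\le |E/x|+r-1.$$
If $r=5$, then Lemma 3(a) gives $|E|\le 11+4=\binom62$. If $r\ge6$, then induction gives $|E|\le\binom r2+r-1<\binom{r+1}2$. ∎

## 3. There is at most one Fano plane

**Lemma 4.** *If $E$ is good of rank $r$ and $d(y)\ge r-1$ for all $y\in E$, then $E$ has at most one Fano plane.*

*Proof.* Suppose $F\neq F'$ are Fano planes. Let $I\subseteq E$ be a largest set that is linearly independent both modulo $F$ and modulo $F'$.

Contract the points of $I$ one at a time. The images of $F$ and $F'$ remain Fano planes. The dimension of their sum is initially greater than 3, drops by at most one at each step, and is never 4 by Lemma 3(b). So it stays at least 5, which gives $|I|\le r-5$.

Thus $K=F\oplus\langle I\rangle$ and $K'=F'\oplus\langle I\rangle$ are proper subspaces of $V$. They cover $E$, since a point outside both could be added to $I$. Let $J,J'\subseteq I$ be minimal such that
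$$E\setminus K'\subseteq F\oplus\langle J\rangle,\qquad E\setminus K\subseteq F'\oplus\langle J'\rangle .$$

Suppose $i\in J\cap J'$. Then $i$ appears in the expansion of some $u\in E\setminus K'$ in $F\oplus\langle I\rangle$, and in the expansion of some $u'\in E\setminus K$ in $F'\oplus\langle I\rangle$. The set $(I\setminus\{i\})\cup\{u\}$ is a basis of $K$ modulo $F$, and $u'\notin K$. So $(I\setminus\{i\})\cup\{u,u'\}$ is independent modulo $F$. By symmetry it is independent modulo $F'$, contrary to the choice of $I$. Hence $J\cap J'=\emptyset$, and we may assume $|J|\le(r-5)/2$.

Take $y\in E\setminus K'$. Every triangle through $y$ has at least two points outside $K'$, so it lies in $F\oplus\langle J\rangle$. Hence $\dim\langle A_y\rangle\le |J|+2\le (r-1)/2$. Lemma 3(c) now gives $d(y)\le\frac34(r-1)$, a contradiction. ∎

## 4. Proof of Theorem 2

Put $n=r-1\ge4$. Let $E$ be good of rank $r$, with $d(y)\ge n$ for every point $y$. By Lemma 4, some point $x$ lies in no Fano plane. By Lemma 3(c), $A_x$ is independent. Since $|A_x|\ge n$, it is a basis of $V/\langle x\rangle$.

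Use this basis to identify $V/\langle x\rangle$ with the subsets of $\{1,\dots,n\}$ under symmetric difference. We write $123$ for $\{1,2,3\}$, and so on. The *type* of a vector of $V$ is its image in $V/\langle x\rangle$. A set *occurs* if it is the type of a point. By the definition of $A_x$:

> Each singleton is the type of exactly two points. Every other set is the type of at most one point.

Contracting points with linearly independent types leaves $x$ nonzero, and reduces all types modulo the contracted ones.

**Step 1.** *No set of size at least 4 occurs, and no two occurring triples meet in exactly one element.*

Contracting a point of type $S$ with $|S|\ge4$ would turn the singletons in $S$ into a circuit of doubled vectors. Contracting points of types $123$ and $345$ would turn $1,2,4,5$ into such a circuit. Both contradict Lemma 3(c).

**Step 2.** *If $123$ occurs, then at most three of $12,\ 13,\ 23,\ 124,\ 134,\ 234$ occur.*

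Suppose four of them occur. These four include one, two or three triples. After permuting $1,2,3$, they therefore include, respectively,
$$124,\ 13,\ 23;\qquad\text{or}\qquad 124,\ 13,\ 134;\qquad\text{or}\qquad 124,\ 234,\ 134 .$$
Contract the point of type $124$. The types $1,2,3$ remain independent, while $4\equiv12$, $\,234\equiv13$ and $134\equiv23$. So in each case the types $1,2,3,12$ are now doubled, and the types $13,23,123$ occur. Together with $x$, this gives $8+3+1=12$ points in a 4-dimensional subspace, contrary to Lemma 3(a).

**Step 3.** *No triple occurs.*

Suppose a point $y$ has type $123$. Let $m$ be the number of pairs $P\subset\{1,2,3\}$ that occur. For $4\le j\le n$, let $m_j$ be the number of pairs $P\subset\{1,2,3\}$ such that $P\cup\{j\}$ occurs.

In a triangle $\{y,u,v\}$, the types of $u$ and $v$ sum to $123$. So one of them, say that of $u$, contains at least two of $1,2,3$. By Step 1, and because $u\ne y$, this type has the form $P$ or $P\cup\{j\}$ as above. It determines $u$, and hence the triangle. Therefore
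$$d(y)\le m+m_4+\dots+m_n .$$

At most one $m_j$ exceeds 1. Otherwise there would be occurring triples $P\cup\{j\}$ and $P'\cup\{k\}$ with $P\neq P'$ and $j\ne k$, and these meet in exactly one element, contrary to Step 1. So we may assume that $m_j\le1$ for all $j\ge5$. By Step 2, $m+m_4\le3$. Hence $d(y)\le3+(n-4)<n$, a contradiction.

**Step 4.** *$E$ is isomorphic to $M(K_{r+1})$.*

Every point now has a type of size at most 2. Let $a$ be a point of type $i$. Apart from $\{a,x,a+x\}$, each triangle through $a$ has types $i,\ j,\ ij$ for some $j\ne i$, and there is at most one for each $j$. Since $d(a)\ge n$, every pair $ij$ occurs. Let $e_{ij}=e_{ji}$ be the point of that type.

The triangles through $e_{ij}$ are the two with types $ij,\ i,\ j$, and at most one with types $ij,\ ik,\ jk$ for each of the $n-2$ other indices $k$. Since $d(e_{ij})\ge n$, all of these are present. That is,
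$$e_{ij}=e_{ik}+e_{jk}\qquad\text{for all distinct } i,j,k. \tag{2}$$

Let $a_1$ be a point of type $1$, and put $a_j=a_1+e_{1j}$ for $j\ge2$. Then $a_j$ and $a_j+x$ are the two points of type $j$. By (2), $e_{ij}=a_i+a_j$ for all $i\ne j$. So $E$ consists of the basis $x,a_1,\dots,a_n$ and all sums of two distinct vectors of this basis. This is $M(K_{r+1})$. ∎

**Remark.** Both numerical hypotheses of Theorem 2 are best possible. In $K_{r+1}$ with one edge deleted, every edge lies in at least $r-2$ triangles. In rank 4, the 11 nonzero vectors outside a basis form a good set, since no hyperplane contains a basis. Each of these points lies in at least $7-4=3$ triangles.

## References

[1] B. Albar, D. Gonçalves and J. L. Ramírez Alfonsín, *Detecting minors in matroids through triangles*, arXiv:1412.4982.

[2] J. Edmonds, *Matroid intersection*, Ann. Discrete Math. **4** (1979), 39–49.

[3] I. Heller, *On linear systems with integral valued solutions*, Pacific J. Math. **7** (1957), 1351–1364.

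[4] J. P. S. Kung, D. Mayhew, I. Pivotto and G. F. Royle, *Maximum size binary matroids with no $AG(3,2)$-minor are graphic*, SIAM J. Discrete Math. **28** (2014); arXiv:1304.2448. Section numbers refer to the arXiv version.

[5] P. Nelson and Z. Walsh, *The extremal function for geometry minors of matroids over prime fields*, arXiv:1703.03755.
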